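# Computing the Kreiss constant in nearly matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the continuous- or discrete-time Kreiss constant of a stable $n\times n$ matrix to relative accuracy $\varepsilon$. It uses $n^\Omega$ bit operations, up to a factor polynomial in the word length and in $\log(n\kappa/\varepsilon)$. Here $\Omega$ is any number above the exponent of matrix multiplication, and $\kappa$ measures the conditioning of the stability of the matrix. Classical multiplication gives $\Omega=3$. The previous bounds were $O(n^5)$ in the worst case and $O(n^4)$ on average, in exact arithmetic. The method applies to the global minimization of the smallest eigenvalue of any Hermitian matrix polynomial in two real variables.

## 1. Introduction

Put $d(z)=\operatorname{Re}z$ in continuous time and $d(z)=|z|-1$ in discrete time. Let $\mathcal U=\{z:d(z)\ge0\}$. A matrix $A\in\mathbb C^{n\times n}$ is *stable* if it has no eigenvalue in $\mathcal U$. With $\sigma(z)=\sigma_{\min}(zI-A)$, its Kreiss constant is
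$$\mathcal K(A)=\sup_{z\in\mathcal U}\frac{d(z)}{\sigma(z)}\ \ge 1 .$$
Let $\beta=\min_{\mathcal U}\sigma$ be the distance to instability, and put $\kappa=\max\{2,\|A\|,1/\beta\}$.

### Previous results

Mitchell [1] gave the first globally convergent algorithms for $\mathcal K(A)$. Each of their level-set tests costs $O(n^6)$. Divide-and-conquer variants cost $O(n^4)$ on average and $O(n^5)$ in the worst case. These counts assume exact arithmetic and treat eigenvalue computations as atomic operations.

The tests descend from those of Gu [2] and Gu, Mengi, Overton, Xia and Zhu [3] for the distance to uncontrollability, which have the same costs. The 2026 survey [4] still quotes these bounds for that problem.

Mitchell's later interpolation method [5] costs $O(kn^3)$ and is much faster in practice, but it has no a priori bound on the number $k$ of function evaluations. Apkarian and Noll [6] reduce the problem to robust performance analysis, again with a global search over one parameter. I know of no worst-case bound better than that of [1] with polylogarithmic dependence on the accuracy.

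### New results

Fix $\Omega\in(2,3]$ such that $n\times n$ matrices of $b$-bit integers can be multiplied in $n^\Omega(b+\log n)^{O(1)}$ bit operations. Classical multiplication gives $\Omega=3$. Every number above the exponent of matrix multiplication works, for example $2.372$ [7].

The real and imaginary parts of all input entries are fixed-point binary numbers with at most $b$ digits. We assume $0<\varepsilon\le1/2$. The constant $C$ depends only on $\Omega$.

**Theorem 1.** There is a deterministic algorithm that, given a stable $A$ and $\varepsilon$, returns a number $K$ and a point $z\in\mathcal U$ with
$$K\le d(z)/\sigma(z)\le\mathcal K(A)\le(1+\varepsilon)K .$$
In both continuous and discrete time it uses $O\big(n^\Omega(b+\log(n\kappa/\varepsilon))^C\big)$ bit operations in the worst case. It does not need to know $\kappa$.

Theorem 1 follows from a more general result. Write $X=[0,1]^2$.

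**Theorem 2.** Let $F(x,y)$ be a polynomial of total degree $e$ with Hermitian $n\times n$ coefficients. One can compute $\min_X\lambda_{\min}F$ to within $\varepsilon$, and a point attaining the minimum to within $\varepsilon$, deterministically in $O\big(n^\Omega(e+b+\log(n/\varepsilon))^C\big)$ bit operations.

**Corollary 3.** Let $\|A\|,\|B\|\le1$, where $B$ has at most $n$ columns. The distance to uncontrollability $\min_z\sigma_{\min}[A-zI,\ B]$ can be computed to within $\varepsilon$ deterministically in $O\big(n^\Omega(b+\log(n/\varepsilon))^C\big)$ bit operations.

Thus the worst-case exponent of $n$ falls from $5$ to $3$ with classical multiplication, and below $2.38$ with fast multiplication. No genericity or eigenvalue gap is assumed, and rounding errors are accounted for.

The exponent $C$ that the proof gives is large, so I make no claim about practical speed. The bound also involves $\log\kappa$, which the exact-arithmetic counts in [1] do not. For completeness, Section 7 gives an exact-arithmetic level test of cost $n^{\Omega+1}\log^{O(1)}n$ that is independent of $\kappa$.

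### Method

We replace a positivity problem of order $n$ by about $r^2$ problems of order about $n/r$, and recurse. Since $\Omega>2$, the top level dominates the cost. The reduction has two steps.

1. We build a rational matrix function $E(p)$ of degree $O(r)$ with $0\preceq E\preceq I$. It fixes the null vectors of $F(p)$, and its trace is about $n/r$ at most, throughout $X$.
2. We find about $r^2$ small sets of points such that, near every point of $X$, a high power of $E$ is nearly a linear combination of its values on one of the sets.

Together these put every null vector close to one of about $r^2$ subspaces of dimension about $n/r$.

Several ideas are borrowed. Projection onto subspaces is standard in eigenvalue optimization [8]. The shape of the recursion is that of cuttings in computational geometry [9]. Step 1 uses the point-adding iteration of optimal design [10] and Zaharjuta's monotonicity argument [11]. Step 2 uses the Yomdin–Gromov device of cutting at the zeros of high derivatives [12]. Lemma 11 is a deterministic variant of online row sampling [13].

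## 2. The reduction, and the proof of Theorem 2

Fix an integer $a$ with $a(\Omega-2)>22+14\Omega$. Throughout Sections 2–5, $L$ is an integer larger than a constant depending only on $\Omega$, and
$$n\le2^L,\qquad \delta=2^{-L},\qquad r=L^a,\qquad s=L^3 .$$
We write "poly" for a quantity bounded by a fixed power of $L$, where the power may depend on $\Omega$. A computation is *fast* if it takes $n^\Omega\cdot\mathrm{poly}$ bit operations. To *approximate* means to compute with absolute error $2^{-t}$, for any prescribed $t\le\mathrm{poly}$.

We use three standard facts.

**(F1)** For matrices with dimensions at most $N\le n\cdot\mathrm{poly}$ and norm at most $2^{\mathrm{poly}}$, the following can be approximated in $N^\Omega\cdot\mathrm{poly}$ bit operations:

- products;
- extreme eigenvalues of Hermitian matrices;
- inverses and isometric polar factors, when all singular values are at least $2^{-\mathrm{poly}}$.

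For eigenvalues, shift and repeat $M\mapsto M^2/\operatorname{tr}M^2$. For inverses and polar factors, scale and use $Z\mapsto Z(2I-MZ)$ and $V\mapsto V(3I-V^*V)/2$. Each iteration needs poly steps, and each step is $2^{\mathrm{poly}}$-Lipschitz near the exact iterate. So poly guard digits suffice.

**(F2)** The sign conditions of $m$ real polynomials of degree at most $\Delta$ in two variables have $O(m^2\Delta^2)$ connected components in total. Zero signs are included [14].

**(F3)** For a fixed number of variables, cylindrical algebraic decomposition has polynomial bit complexity [15]. In particular, one can in polynomial time decide polynomial inequalities, describe the components in (F2), and approximate algebraic points on them. Squarefree parts can also be computed in polynomial time.

We apply (F3) only to scalar polynomials whose degrees and bit lengths are poly.

Call a Hermitian matrix polynomial $F(x,y)$ *admissible* if its total degree is at most $L$, $\|F\|\le1$ on $X$, and the entries of its coefficients lie in $2^{-3L}\mathbb Z[i]$. Its coefficients then have norm at most $2^{O(L)}$. By Markov's inequality it is $4L^2$-Lipschitz on $X$.

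**Proposition 4 (reduction).** Given an admissible $F$ of order $n$, a fast deterministic algorithm either returns $p\in X$ with $\lambda_{\min}F(p)\le2\delta$, or returns a possibly empty list of admissible polynomials $F_i$ such that:

1. The list has $O(r^2L^{22})$ members, of orders $1\le n_i=O(L^{14}n/r)$.
2. $\lambda_{\min}F(p)\le\lambda_{\min}F_i(p)+7\delta$ for all $i$ and all $p\in X$.
3. If $F$ is not positive definite throughout $X$, then some $F_i$ is not positive definite throughout $X$.

**Proof of Theorem 2.** Apply Proposition 4 recursively, keeping $L$ fixed. By the choice of $a$, we have $n_i\le n/2$ and $\sum_i n_i^\Omega\le n^\Omega/2$. So the depth is at most $L$, and the total cost is $n^\Omega\cdot\mathrm{poly}$.

If some call returns a point $p$, property 2 gives $\lambda_{\min}F(p)\le(7L+2)\delta$. If no call does, property 3 and induction give $F\succ0$ on $X$.

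Given any $F$ as in the theorem, scale it by a power of two and take $L=O(e+b+\log(n/\varepsilon))$ large enough. We obtain a **gap test** with tolerance $\varepsilon$: it either certifies $F\succ0$ on $X$, or returns $p\in X$ with $\lambda_{\min}F(p)\le\varepsilon$. Bisection on $\lambda$, using this test on $F-\lambda I$ with tolerance $\varepsilon/2$, proves the theorem. ∎

Sections 3–5 prove Proposition 4.

## 3. A rational filter with small trace

Let $m_i(p)$ be the column of all monomials of total degree at most $i$. It has $D_i=\binom{i+2}2$ entries. For a finitely supported positive measure $\mu$ on $X$, put $T_i=\int m_im_i^{\mathsf T}\,d\mu$. We always assume $T_r\succ0$. Set
$$r'=r-L,\qquad \theta=D_{r'}/D_r\ge1-2L/r .$$

**Lemma 5.** $\log\det T_{r'}\ge\theta\log\det T_r$.

*Proof.* Order the monomials by total degree, and then by the exponent of $x$. Let $\ell_{u,v}$ be the logarithm of the squared $L^2(\mu)$-distance from $x^uy^v$ to the span of the earlier monomials. Then $\log\det T_i=\sum_{u+v\le i}\ell_{u,v}$.

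Multiplication by $x$ or $y$ preserves the order and does not increase norms. So $\ell_{u,v}$ is nonincreasing in each index. For $u+v=i\ge1$ this gives
$$\ell_{u,v}\le\frac ui\,\ell_{u-1,v}+\frac vi\,\ell_{u,v-1},$$
where terms with coefficient zero are omitted. Summing over $u+v=i$,
$$\frac1{i+1}\sum_{u+v=i}\ell_{u,v}\le\frac1i\sum_{u+v=i-1}\ell_{u,v}.$$
The mean of $\ell$ over degree exactly $i$ is therefore nonincreasing in $i$. Hence so is its mean over degrees at most $i$, which equals $D_i^{-1}\log\det T_i$. ∎

Suppose that $F\succeq\delta I$ on the support of $\mu$. Define
$$W(p)=m_{r'}(p)\otimes F(p),\qquad H=\int WW^*\,d\mu,\qquad q(p)=m_r(p)^{\mathsf T}T_r^{-1}m_r(p)>0 .$$
Then
$$\delta^2\,T_{r'}\otimes I\preceq H\preceq T_{r'}\otimes I. \tag{1}$$
The *filter* of $\mu$ is
$$E(p)=I-\frac{W(p)^*H^{-1}W(p)}{q(p)} .$$
Its numerator and denominator have degree at most $2r$.

**Lemma 6.** For every $p\in\mathbb R^2$,
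$$0\preceq E(p)\preceq I,\qquad I-E(p)\preceq\delta^{-2}F(p)^2 .$$

*Proof.* The number $m_i(p)^{\mathsf T}T_i^{-1}m_i(p)$ is the maximum of $|f(p)|^2/\int|f|^2d\mu$ over nonzero complex polynomials $f$ of degree at most $i$. In particular it is nondecreasing in $i$.

For a unit vector $v$ and any vector $c$, the polynomial $f=v^*W^*c$ has degree at most $r$, and $\int|f|^2d\mu\le c^*Hc$. Hence $|v^*W(p)^*c|^2\le q(p)\,c^*Hc$. Maximizing over $c$ gives $0\preceq W^*H^{-1}W\preceq qI$, which is the first claim.

By (1),
$$W^*H^{-1}W\preceq\delta^{-2}\big(m_{r'}^{\mathsf T}T_{r'}^{-1}m_{r'}\big)F^2\preceq\delta^{-2}qF^2 .$$
This is the second claim. ∎

The first claim also gives $\|W(p)\|^2\le\|H\|\,q(p)$. So replacing $H^{-1}$ by a Hermitian approximation with error $\eta$ changes $E$ by at most $\eta\|H\|$, uniformly on $\mathbb R^2$. We denote such approximations with rational coefficients by $\widetilde E$.

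**Proposition 7.** A fast algorithm either returns $p\in X$ with $\lambda_{\min}F(p)\le2\delta$, or finds a measure $\mu$ as above whose filter satisfies
$$\operatorname{tr}E(p)\le7Ln/r\qquad\text{for all }p\in X. \tag{2}$$
In the second case $E$ is $2^{\mathrm{poly}}$-Lipschitz on $X$, and uniform approximations $\widetilde E$ with poly-bit coefficients can be computed fast.

*Proof.* Before placing mass at a point $p$, compute $\lambda_{\min}F(p)$ to within $\delta/2$. This shows either that $F(p)\succeq\delta I$, or that we may return $p$.

Start with the counting measure on $\{0,1/r,\dots,1\}^2$. A *step* takes a point $p\in X$ with $\operatorname{tr}E(p)\ge6Ln/r$ and adds mass $t/q(p)$ there. We choose $t\in[1,2)$ so that this mass is a power of two.

*Number of steps.* Consider the potential
$$\Pi=\tfrac1n\log\det H-\theta\log\det T_r .$$
By (1) and Lemma 5, $\Pi\ge2D_{r'}\log\delta\ge-\mathrm{poly}$ at all times. The initial $T_r$ is a positive definite rational matrix of poly size and bit length. So its eigenvalues lie in $[2^{-\mathrm{poly}},2^{\mathrm{poly}}]$, and initially $\Pi\le\mathrm{poly}$.

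A step multiplies $\det T_r$ by $1+t$, and $\det H$ by $\det\big(I+t(I-E(p))\big)$. By the arithmetic–geometric mean inequality, the change in $\Pi$ is at most
$$\log\Big(1+t-\frac{6tL}r\Big)-\theta\log(1+t)\ \le\ -\frac{6L}{r}\cdot\frac t{1+t}+\frac{2L}r\log3\ \le\ -\frac L{2r}.$$
Hence there are at most poly steps, however the points are chosen.

*Implementation.* A step replaces $T_r$ by a matrix between $T_r$ and $3T_r$. By this and (1), the eigenvalues of $T_r$ and $H$ always lie in $[2^{-\mathrm{poly}},2^{\mathrm{poly}}]$. Also $q\ge1/\|T_r\|$. Thus $E$ is $2^{\mathrm{poly}}$-Lipschitz on $X$, with a bound fixed in advance.

At each stage, use (F1) to compute $\widetilde E$ with $\|\widetilde E-E\|\le L/(10r)$. Use (F3) to decide whether the scalar function $\operatorname{tr}\widetilde E$ reaches $6.5\,Ln/r$ on $X$. If it does not, (2) holds and we stop. If it does, find such a point and round it to a fixed grid of mesh $2^{-\mathrm{poly}}$. The rounded point has $\operatorname{tr}E\ge6Ln/r$, and we take a step there.

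All points and masses have poly bits, so every stage is fast. ∎

## 4. Sampling a bounded rational map

This section is independent of $F$. Put $\Lambda=2^{L^2}$. The symbol $\|\cdot\|_\infty$ denotes the maximum norm of a vector.

A *norming triple* for an $\mathbb R^N$-valued function $u$ consists of vectors $a_1,a_2,a_3$ with $\|a_i\|_1\le\Lambda$ such that, at every point $p$,
$$\|u(p)\|_\infty\le\Lambda\max_i|a_i\cdot u(p)| .$$
Multiplying $u$ by a scalar function preserves this property.

**Lemma 8.** Let $u\in\mathbb Z[x,y]^N$ have poly degree and bit length, with $N\le2^{3L}$. An integer norming triple for $u$ on $\mathbb R^2$ can be found in $N\cdot\mathrm{poly}$ bit operations.

*Proof.* First take six polynomials $f=(f_0,\dots,f_5)$ of degree at most $\Delta$. For $t=1,\dots,M$ put $w_t=\sum_jt^jf_j$, and let $G=6(M+1)^5$. Call $t$ *bad at $p$* if $G^2w_t(p)^2<\|f(p)\|_2^2$.

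Lagrange interpolation at any six distinct values of $t$ gives $\|f(p)\|_2\le G\max_t|w_t(p)|$, the maximum being over those six. So at most five values, and at most ten triples, are bad at any one point.

By (F2), only $O(M^2\Delta^2)$ different sets of bad values occur as $p$ varies. So only $O(M^2\Delta^2)$ of the $\binom M3$ triples are entirely bad somewhere. If $M$ is a large multiple of $\Delta^2$, some triple is nowhere entirely bad. We find it by testing all triples with (F3).

This replaces six polynomials by three linear combinations. It loses a factor of at most $G$, both in the norming inequality and in the $\ell_1$-norms of the coefficients. Now group the coordinates of $u$ in threes, padding with zeros, and merge the groups along a binary tree. There are $O(N)$ merges. The total loss is at most $G^{3L}=2^{O(L\log L)}\le\Lambda$. ∎

Define a set of offsets
$$\mathcal T=\Big\{\pm2^{-j}\frac i{64s}\ :\ 0\le j\le2L^2,\ \ 64s\le i\le128s\Big\},\qquad|\mathcal T|=O(L^5),$$
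where $i$ and $j$ are integers.

**Lemma 9.** Let $J\subseteq(0,1)$ be an open interval, and let $\phi:J\to\mathbb R^N$ be smooth with $\|\phi\|_\infty\le1$ on $J$. Suppose $a_1,a_2,a_3$ is a norming triple for $\phi^{(s)}$, and no $a_i\cdot\phi^{(s+1)}$ changes sign on $J$.

Let $t\in J$, let $t_0$ be a nearest endpoint of $J$, and assume $|t-t_0|\ge2^{-2L^2}$. Then there are real numbers $c_\tau$, indexed by the $\tau\in\mathcal T$ with $t_0+\tau\in J$, such that
$$\Big\|\phi(t)-\sum_\tau c_\tau\phi(t_0+\tau)\Big\|_\infty\le\Lambda^24^{-s},\qquad\sum_\tau|c_\tau|\le2^s .$$

*Proof.* Let $f=a_i\cdot\phi$, so that $|f|\le\Lambda$ and $f^{(s)}$ is monotone. Given $\xi\in J$, we have $|f^{(s)}|\ge|f^{(s)}(\xi)|$ on at least one side of $\xi$. Take an $s$-th finite difference on that side, with step $h<\operatorname{dist}(\xi,\partial J)/s$. The mean value theorem for differences gives $h^s|f^{(s)}(\xi)|\le2^s\Lambda$. Therefore
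$$\|\phi^{(s)}(\xi)\|_\infty\le\Lambda^2\big(2s/\operatorname{dist}(\xi,\partial J)\big)^s .$$

Put $\ell=|t-t_0|$ and choose $j\le 2L^2$ with $2^{-j}\le\ell\le2^{1-j}$. At this scale, pick $s$ consecutive nodes of $t_0+\mathcal T$ whose convex hull contains $t$. The hull has length at most $\ell/64$. So it lies in $J$, at distance at least $\ell/2$ from $\partial J$.

Lagrange interpolation at these nodes has error at most
$$\Lambda^2(4s/\ell)^s(\ell/64)^s/s!\le\Lambda^24^{-s}.$$
The nodes are equally spaced. So on the hull the $i$-th Lagrange coefficient, $0\le i<s$, has modulus at most $\binom{s-1}i$. These bounds sum to less than $2^s$. ∎

**Proposition 10.** Let $\Phi=u/q$, where $u\in\mathbb Z[x,y]^N$ and $q\in\mathbb Z[x,y]$ have degree at most $R\le\mathrm{poly}$ and poly bit length, and $N\le2^{2L+1}$. Suppose $q>0$ and $\|\Phi\|_\infty\le1$ on $\mathbb R^2$.

In $N\cdot\mathrm{poly}$ bit operations one can construct $O(R^2L^{16})$ sets $S\subset X$, each of $O(L^{10})$ algebraic points, and approximate their points. They have the following property. For every $p\in X$ there are $p'\in X$, one of the sets $S$, and real numbers $c_z$ such that
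$$|p-p'|\le2^{-L^2},\qquad\Big\|\Phi(p')-\sum_{z\in S}c_z\Phi(z)\Big\|_\infty\le2^{-L^2},\qquad\sum_{z\in S}|c_z|\le4^s .$$

*Proof.* We interpolate first along vertical lines, and then along translates of a single algebraic curve.

*The curve.* By Lemma 8, find a norming triple $a_1,a_2,a_3$ for $q^{s+1}\partial_y^s\Phi$. Multiply $y(y-1)$ by those polynomials $q^{s+2}\,a_i\cdot\partial_y^{s+1}\Phi$ that are not identically zero. Let $g$ be the squarefree part of the product. Then $\deg g=O(RL^3)$.

*Derivatives along the curve.* Put
$$\Psi(x,y)=\big(\Phi(x,y+\tau)\big)_{\tau\in\mathcal T},\qquad Q=\prod_{\tau\in\mathcal T}q(x,y+\tau),\qquad\mathcal D=\partial_x-\frac{g_x}{g_y}\partial_y .$$
By induction, $\mathcal D^j\Psi=U_j/(Q^{j+1}g_y^{2j})$, where $U_j$ is a polynomial vector of degree $O((j+1)RL^5)$. After clearing numerical denominators, find a norming triple $a_1',a_2',a_3'$ for $U_s$. Define
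$$h_0=\prod_{\tau\in\mathcal T}(y+\tau)(y+\tau-1),\qquad h_i=a_i'\cdot U_{s+1}\quad(i=1,2,3).$$

*Arcs.* The seven polynomials $g,\ g_y,\ x(x-1),\ h_0,\dots,h_3$ have degree $O(RL^8)$. An *arc* is a connected component of one of their sign conditions on which $g=0$, $g_y\ne0$ and $0<x<1$. By (F2) there are $O(R^2L^{16})$ arcs.

Each component of $\{g=0,\ g_y\ne0\}$ is an analytic graph over an interval of the $x$-axis. So each arc is a graph $y=\nu(x)$ over an interval, possibly a single point. Let $J$ be the interior of that interval. Arcs have two properties.

- (a) The function $\psi(x)=\Psi(x,\nu(x))$ satisfies the hypotheses of Lemma 9 on $J$. Indeed $\psi^{(j)}=\mathcal D^j\Psi$ along the arc, and $h_1,h_2,h_3$ have constant signs there.
- (b) For each $\tau\in\mathcal T$, the condition $0<\nu(x)+\tau<1$ holds for all $x\in J$ or for none. Indeed, either $h_0$ has no zero on the arc, or it vanishes on the whole arc and $\nu$ is constant.

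To each arc assign the set
$$S=X\cap\{(\xi,\nu(\xi)+\tau):\ \xi\in J\cap(\partial J+\mathcal T),\ \tau\in\mathcal T\}.$$
It has at most $2|\mathcal T|^2=O(L^{10})$ points. The cost bound follows from Lemma 8 and (F3).

*Approximation.* Call an abscissa *exceptional* if it is an endpoint of the interval of an arc, or the abscissa of a common zero of $g$ and $g_y$. There are only poly exceptional abscissas. To see this, separate the factors of the squarefree polynomial $g$ that depend on $x$ alone, and apply Bézout's theorem to the remaining factor and its $y$-derivative.

Given $p$, choose $x'\in(0,1)$ at distance at least $2^{-2L^2}$ from every exceptional abscissa. Then $g(x',\cdot)$ is a nonzero polynomial. Choose $y'\in(0,1)$ at distance at least $2^{-2L^2}$ from its real zeros. Only poly values have to be avoided, so we can arrange that $p'=(x',y')$ is within $2^{-L^2}$ of $p$.

Apply Lemma 9 to $\Phi(x',\cdot)$ on the maximal interval around $y'$ where $g(x',\cdot)\ne0$. This interval lies in $(0,1)$ because $y(y-1)$ divides $g$. Its nearest endpoint is $\nu(x')$ for some arc with $x'\in J$. So $\Phi(p')$ is within $\Lambda^24^{-s}$ of
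$$\sum_\tau c_\tau\,\Phi(x',\nu(x')+\tau),$$
where $\sum|c_\tau|\le2^s$ and only offsets with $0<\nu(x')+\tau<1$ occur.

By (a), Lemma 9 also applies to $\psi$ at $x'$. It replaces each $\Phi(x',\nu(x')+\tau)$ by $\sum_\xi c'_\xi\,\Phi(\xi,\nu(\xi)+\tau)$, with error at most $\Lambda^24^{-s}$ and $\sum|c'_\xi|\le2^s$. By (b), all the points that occur lie in $X$, hence in $S$.

The moduli of the final coefficients sum to at most $4^s$. The total error is at most $(1+2^s)\Lambda^24^{-s}\le2^{-L^2}$. ∎

## 5. Proof of the reduction

We need a deterministic way to extract a small subspace.

**Lemma 11.** Let $B$ be an $n\times N$ matrix that can be approximated fast, with $N\le n\cdot\mathrm{poly}$ and $\|B\|\le2^{\mathrm{poly}}$. A fast algorithm selects $m\le\log_2\det(I+B^*B)$ columns, forming a matrix $Y$, such that for every column $B_j$,
$$\operatorname{dist}\big((B_j,0),\mathcal V\big)\le2,\qquad\text{where }\mathcal V=\{(Yc,c):c\in\mathbb C^m\}.$$

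*Proof.* The matrix $M=I+B^*B$ is the Gram matrix of the vectors $(B_j,e_j)$. Scan the indices in order. Let $\pi_j$ be the $(j,j)$ entry of the Schur complement of $M$ with respect to the indices kept so far. If $Y_j$ consists of the columns kept so far, then
$$\pi_j=1+\min_c\big(\|B_j-Y_jc\|^2+\|c\|^2\big).$$
Compute $\pi_j$ with relative error at most $1/4$, and keep $j$ if the computed value is at least $3$.

A discarded column has $\pi_j\le4$, so its distance to $\mathcal V$ is at most $\sqrt3$. A kept column has distance at most $1$, and $\pi_j\ge2$. The product of the kept $\pi_j$ is a principal minor of $M$. It is at most $\det M$ because $M\succeq I$. This bounds $m$.

To do the scan fast, split the indices into halves and process the first half recursively. Then form the Schur complement of the second diagonal block with respect to the indices just kept, and process that recursively. By (F1) the cost satisfies $t(N)\le2t(\lceil N/2\rceil)+N^\Omega\cdot\mathrm{poly}$, so it is $N^\Omega\cdot\mathrm{poly}$.

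All exact matrices in this recursion lie between $I$ and $\|M\|I$. Schur complementation is monotone and homogeneous, so it preserves relative errors in the positive semidefinite order. Rounding with error $\eta$ at each level therefore changes the pivots by factors $(1\pm2\eta)^{O(\log N)}$. Taking $\eta=\delta$ is enough. ∎

**Proof of Proposition 4.** Run Proposition 7. If it returns a point, we are done. Otherwise we have a filter satisfying (2).

*Construction.* Put $k=3s$. Compute $\widetilde E$ so accurately that $\|\widetilde E^k-E^k\|\le2^{-k}$ on $\mathbb R^2$. Let $\Phi$ list the real and imaginary parts of the entries of $\frac12\widetilde E^k$. It has $2n^2$ coordinates and degree at most $R=2rk$, and it can be computed fast. Proposition 10 gives $O(r^2L^{22})$ sets $S$.

For each $S$, apply Lemma 11 to the block row
$$B=\big[\,(2E(z))^k\,\big]_{z\in S}.$$
For $0\le\lambda\le1$ we have $\log(1+(2\lambda)^{2k})\le4k\lambda$, as one checks separately for $\lambda\le\frac12$ and $\lambda>\frac12$. Fischer's determinant inequality and (2) now give
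$$\log\det(I+B^*B)\le\sum_{z\in S}\log\det\big(I+(2E(z))^{2k}\big)\le4k\,|S|\,\frac{7Ln}r .$$
So $\mathcal V$ has dimension $m=O(L^{14}n/r)$. Discard $S$ if $m=0$.

Otherwise let $V$ be the isometric polar factor of $\binom YI$, so that $V$ has range $\mathcal V$. Put
$$G(p)=V^*\big(F(p)\oplus I_m\big)V .$$
On $X$ we have $\|G\|\le1$ and $\lambda_{\min}G\ge\lambda_{\min}F$.

Let $F_S$ be a Hermitian approximation of $(G-2\delta I)/(1+4\delta)$ with coefficient entries in $2^{-3L}\mathbb Z[i]$ and error at most $\delta/2$ on $X$. By (F1) it can be computed fast. It is admissible, and $\|F_S-G\|\le7\delta$ on $X$. The list of the $F_S$ therefore has properties 1 and 2.

*Property 3.* Suppose $F$ is not positive definite throughout $X$. It is positive definite on the support of $\mu$. By continuity there are $p\in X$ and a unit vector $v$ with $F(p)v=0$. Take $p'$, $S$ and $c_z$ from Proposition 10.

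By Lemma 6 and the Lipschitz bound for $F$,
$$\|v-E(p')^kv\|\le k\|(I-E(p'))v\|\le k\delta^{-1}\|F(p')v\|\le4kL^2\,2^{L-L^2}.$$
By Proposition 10 and the accuracy of $\widetilde E$,
$$\Big\|E(p')^kv-\sum_{z\in S}c_zE(z)^kv\Big\|\le3n2^{-L^2}+(1+4^s)2^{-k}.$$
Finally, $\sum_zc_zE(z)^kv=Bc$ for a vector $c$ with $\|c\|_1\le2^{-k}4^s\sqrt n=2^{-s}\sqrt n$. By Lemma 11, $(Bc,0)$ is within $2^{1-s}\sqrt n$ of $\mathcal V$.

For large $L$ these three errors sum to at most $\delta$. So some $w\in\mathcal V$ satisfies $\|w-(v,0)\|\le\delta$. In particular $\|w\|\ge\frac12$, and $S$ was not discarded.

The Hermitian matrix $F(p)\oplus I$ has norm at most $1$ and annihilates $(v,0)$. Hence $w^*(F(p)\oplus I)w\le\delta^2$, and $\lambda_{\min}G(p)\le4\delta^2\le\delta$. It follows that
$$\lambda_{\min}F_S(p)\le-\frac\delta{1+4\delta}+\frac\delta2<0 .\qquad∎$$

## 6. Proofs of Theorem 1 and Corollary 3

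We may assume that $\varepsilon$ is a power of two. For a power of two $\rho\ge1$, use the following charts on $X$:

- in continuous time, $z=\rho x+i\rho(2y-1)$, with weight $w=1$;
- in discrete time, $z=i^j(1+\rho x)\dfrac{1+iy}{1-iy}$ for $j=0,1,2,3$, with weight $w=1+y^2$.

The union $Z_\rho$ of their images lies in $\mathcal U$ and contains $\mathcal U\cap\{|z|\le\rho\}$. In each chart $d(z)=\rho x$, and $w\,(zI-A)^*(zI-A)$ is a Hermitian matrix polynomial of degree at most $4$.

*Bounding $\kappa$.* Try successive powers of two $\hat\kappa\ge\max\{2,\|A\|_F\}$. With $\rho=2\hat\kappa$, apply the gap test with tolerance $1$ in each chart to
$$w\,\big[\hat\kappa^2(zI-A)^*(zI-A)-I\big].$$
If positivity is certified in all charts, then $\sigma>1/\hat\kappa$ on $Z_\rho$. Elsewhere in $\mathcal U$ we have $\sigma\ge\hat\kappa$. So $\hat\kappa\ge\kappa$.

Positivity must be certified once $\hat\kappa\ge2\kappa$, since the smallest eigenvalue is then at least $3$. We thus find $\hat\kappa\ge\kappa$ with $\log\hat\kappa=O(\log(n\kappa))$. From now on write $\kappa$ for $\hat\kappa$.

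*Truncation.* On $\mathcal U$ we have $d(z)\le|z|$ and $\sigma(z)\ge\max\{1/\kappa,\ |z|-\kappa\}$. Hence $\mathcal K(A)\le2\kappa^2$. Take $\rho=4\kappa/\varepsilon$. Then $d/\sigma\le1+\varepsilon/2$ on $\mathcal U\setminus Z_\rho$, so
$$\mathcal K(A)\le(1+\varepsilon/2)K',\qquad\text{where }K'=\max\Big\{1,\ \max_{Z_\rho}d/\sigma\Big\}.$$

*Bisection.* For $1\le\gamma\le2\kappa^2$, put
$$F_\gamma=w\,\big[\gamma^2(zI-A)^*(zI-A)-d(z)^2I\big].$$
Its smallest eigenvalue is $w(\gamma^2\sigma^2-d^2)$. Apply the gap test in each chart with tolerance $\varepsilon/(8\kappa^2)$. If positivity is always certified, then $K'\le\gamma$. Otherwise we obtain a point with
$$\gamma^2\sigma^2-d^2\le\frac\varepsilon{8\kappa^2}\le\frac\varepsilon8\,\gamma^2\sigma^2,$$
and so $d/\sigma\ge(1-\varepsilon/8)\gamma$ there.

Maintain numbers $\gamma_-\le\gamma_+$ with $K'\le\gamma_+$, together with a point where $d/\sigma\ge(1-\varepsilon/8)\gamma_-$. Start with $\gamma_-=1$, $\gamma_+=2\kappa^2$ and the point $z=16\kappa/\varepsilon$. After $O(\log(\kappa/\varepsilon))$ bisection steps, $\gamma_+-\gamma_-\le\varepsilon/8$.

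Return $K=(1-\varepsilon/8)\gamma_-$ and the current point. Then
$$\frac{\mathcal K(A)}K\le\frac{(1+\varepsilon/2)(1+\varepsilon/8)}{1-\varepsilon/8}\le1+\varepsilon .$$
Every test has degree at most $4$ and data of bit length $O(b+\log(n\kappa/\varepsilon))$. This proves Theorem 1. ∎

For Corollary 3, the squared distance is the minimum over $z$ of
$$\lambda_{\min}\big((A-zI)(A-zI)^*+BB^*\big).$$
For a fixed unit vector $v$, the quadratic form is smallest at $z=v^*Av$. So the minimum is attained in $|z|\le1$. Apply Theorem 2 with $z=(2x-1)+i(2y-1)$ and accuracy $\varepsilon^2/4$, and take the square root of the positive part. ∎

**Remark.** Lowering the exponent of $n$ in Theorem 1 would lower it equally for computing the spectral norm to high accuracy. Let $A=\begin{pmatrix}-I&2B\\0&-I\end{pmatrix}$ with $t=\|B\|\ge1$. The set $\{\sigma\le\eta\}$ is the disc of radius $\sqrt{\eta^2+2t\eta}$ about $-1$. So in continuous time
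$$\mathcal K(A)=\sup_{\eta>0}\frac{\sqrt{\eta^2+2t\eta}-1}{\eta}=\frac{t+1/t}2 .$$

## 7. An exact test that does not depend on conditioning

This complement uses only standard computer algebra. It improves the cost of a level test in exact arithmetic, however large $\kappa$ is. Here $\widetilde O$ hides powers of $\log n$.

**Proposition 12.** For stable $A$ and $\gamma>1$, one can decide whether $\mathcal K(A)\ge\gamma$ with $\widetilde O(n^{\Omega+1})$ exact real arithmetic operations and comparisons. The test draws random real numbers and is correct with probability one.

*Proof.* In the charts of Section 6, take $\rho=1$, replace $x$ by $x^2$, and let $(x,y)$ range over $\mathbb R^2$. The charts now cover $\mathcal U$, and $F_\gamma\succ0$ on $x=0$. Also $\limsup d/\sigma\le1$ as $|z|\to\infty$. So $\mathcal K(A)\ge\gamma$ if and only if, in some chart, the real polynomial $P=\det F_\gamma$ has a real zero. Its degree is $O(n)$, and we may assume it is nonconstant.

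Apply a random shear $x\mapsto x+ty$ to $F_\gamma$. Let $P_1$ be the squarefree part of the resulting $P$. With probability one, $P_1$ is in *generic position* [15, Ch. 11]. This means that it is monic in $y$ up to a constant factor, and that for each complex $x$ the polynomial $P_1(x,\cdot)$ has at most one multiple root.

Let $\Delta(x)$ be the discriminant of the monic $P_1$ with respect to $y$. It is nonzero and has degree $O(n^2)$. At a real root of $\Delta$, the unique multiple root is real, by conjugation. If $\Delta$ has no real root, the number of real roots of $P_1(x,\cdot)$ is independent of $x$. So $P$ has a real zero if and only if $\Delta$ or $P(0,\cdot)$ has a real root.

Compute $P$ by interpolation from $O(n)$ determinants of univariate polynomial matrices of bounded degree. Each costs $\widetilde O(n^\Omega)$ [16]. The rest uses fast polynomial arithmetic [17]:

1. Specialize $P$ at $O(n^2)$ random abscissas, at total cost $\widetilde O(n^3)$.
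2. Compute the discriminant of the monic squarefree part of each specialization, at cost $\widetilde O(n)$ each. With probability one these are values of $\Delta$.
3. Interpolate $\Delta$, and count real roots by Sturm's theorem with the fast Euclidean algorithm, at cost $\widetilde O(n^2)$. ∎
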